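\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{Counting Pivotal Agents: An Elementary Proof for Robust Public-Good Mechanisms with Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short and elementary proof of the main theorem of \citet{xi2021}. The theorem states that, when the cost of a public good is $O(n^{1/2-\varepsilon})$ for $n$ agents, suitably tuned adjusted mean-thresholding (AMT) mechanisms are dominant-strategy incentive compatible, ex-post individually rational, eventually ex-ante budget balanced, and asymptotically efficient. The original proof rests on virtual valuations and the multivariate Berry--Esseen theorem. We instead generate each valuation by a fair coin toss between a low and a high draw, and count pivotal agents. The only estimates needed are Chebyshev's inequality and the ratio of adjacent binomial coefficients. The proof covers the full range of parameters in the theorem, and it needs neither a density, nor bounded valuations, nor a continuous transformation.
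\end{abstract}

\section{Introduction}

This paper revisits the financing of a public good by $n$ agents with independent private valuations $V_1,\dots,V_n$. \citet{xi2021} study the \emph{adjusted mean-thresholding} (AMT) mechanism, which provides the good when
\[
\sum h(V_i)\ \ge\ n\,\E[h(V_1)]+\alpha_n
\]
and charges each agent her pivotal value. Here $h$ is an increasing function and $\alpha_n$ is a negative adjustment. Their main result (their Theorem 2) is that the mechanism eventually covers its expected cost and is asymptotically efficient, provided that the cost is $O(n^{1/2-\varepsilon})$ and $\sqrt n\ll|\alpha_n|\ll\sqrt{n\log n}$.

The difficulty lies in the budget. Efficiency puts the threshold a diverging number of standard deviations below the mean, and money is collected only on the rare event that the sum lands next to the threshold. The central limit theorem is too coarse to estimate this event. Xi and Xie express the revenue through virtual valuations, show that these are positively correlated with $h(V_i)$, and approximate the two resulting sums by a bivariate normal vector. They control the error by integrating the multivariate Berry--Esseen bound of \citet{bentkus2005}, and they treat perfect correlation separately.

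The first contribution of this paper is a proof with no normal approximation. Give each agent a low and a high draw, and let a fair coin decide which one is her valuation. If the number of heads is well below $n/2$, the good is usually rejected; if it is well above $n/2$, the good is usually provided. The transition between the two must be carried by pivotal agents, and we choose the draws so that each of them pays at least a fixed amount $a>0$. For $|\alpha_n|\ll\sqrt{n\log n}$, every head count in the transition region has probability $n^{-1/2-o(1)}$. Hence the revenue is at least $n^{1/2-o(1)}$, which is what the theorem needs. Efficiency follows from one more application of Chebyshev's inequality.

The second contribution is that the argument uses less of the model. Valuations need only be positive with a finite mean, and $h$ need only be non-decreasing with $h(V_i)$ of finite, non-zero variance. One proof therefore covers both Theorem 1 and Theorem 2 of \citet{xi2021}.

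Section \ref{sec:setup} sets up the model. Section \ref{sec:main} states the revenue bound and the theorem, and Section \ref{sec:conclusion} concludes. Appendix \ref{sec:proofs} contains the complete proof, which invokes no result from the papers discussed below. Appendix \ref{sec:rates}, on which nothing else depends, recovers the finer rates that Xi and Xie obtain as a by-product of their proof.

\subsection{Literature Review}

The theorem proved here is due to \citet{xi2021}, and we know of no proof other than theirs. It lies between the negative result of \citet{mailath1990}, where the cost is proportional to $n$, and the positive result of \citet{hellwig2003}, where the cost is fixed. Revenue of order $\sqrt n$ already appears in the study of the pivot mechanism by \citet{green1976}.

The link between payments and pivotal agents is well established. \citet{alnajjar2000} bound average influence from above and apply the bound to public goods. \citet{gopalan2015} and \citet{pourbabaee2023} study public projects with two-point valuations through Boolean functions. Closest in spirit is \citet{kleinberg2013}, who use a Littlewood--Offord argument to bound the \emph{optimal} revenue from below without a limit theorem. Their bound concerns the sum of ironed virtual valuations with threshold zero, whereas we need a general $h$ and a threshold in the tail.

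Our tools are classical. Extracting a coin toss from an arbitrary random variable goes back to \citet{kolmogorov1958}. \citet{aizenman2009} develop this device and combine it with a level-by-level count on the cube, bounding concentration probabilities from above by the largest binomial weight. We use such a count in the opposite direction, bounding revenue from below by the smallest binomial weight in a window. Switching agents one at a time until the decision changes is the idea behind the power index of \citet{shapley1954}. What we add is a splitting under which pivotal agents pay a non-negligible amount, and the observation that these tools suffice for the theorem.

\section{The Public-Good Model}\label{sec:setup}

\subsection{Basic setup}

Valuations and reports lie in an interval $T$, which is either $[0,\bar v]$ or $[0,\infty)$. The entries of $\bm V=(V_1,\dots,V_n)$ are independent, with a common distribution $F$ that does not vary with $n$ and has mean $\mu$. A mechanism consists of a decision rule $q:T^n\to\{0,1\}$ and payments $t_i:T^n\to\mathbb R$; we suppress their dependence on $n$. Agent $i$ has utility $v_iq-t_i$, and provision costs $c_n>0$.

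A mechanism is \emph{dominant-strategy incentive compatible} if truthful reporting maximizes each agent's utility whatever the others report. It is \emph{ex-post individually rational} if truthful reporting always yields non-negative utility. The budget, the welfare and the first-best welfare are
\[
b^n=\sum t_i(\bm V)-c_nq(\bm V),\qquad
w^n=\sum\big(V_iq(\bm V)-t_i(\bm V)\big),\qquad
w^*=\Big(\sum V_i-c_n\Big)^+,
\]
where $x^+=\max\{x,0\}$. We write $R_n=\E\sum t_i(\bm V)$ for the expected revenue.

\subsection{Asymptotic criteria}

Both criteria are taken from \citet{xi2021}.

\begin{definition}
A sequence of mechanisms is \emph{eventually ex-ante budget balanced} if $\E[b^n]\ge0$ for all large $n$. It is \emph{asymptotically efficient} if the regret ratio $1-\E[w^n]/\E[w^*]$ tends to zero.
\end{definition}

\section{Budget and Welfare with Many Agents}\label{sec:main}

\subsection{AMT mechanisms}

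Fix $h:T\to\mathbb R$, and let $\mu_h$ and $\sigma^2$ be the mean and the variance of $h(V_1)$.

\begin{definition}
The AMT mechanism with transformation $h$ and adjustment $\alpha_n$ is
\[
q(\bm v)=\mathbf 1\Big\{\sum h(v_i)\ge n\mu_h+\alpha_n\Big\},\qquad
t_i(\bm v)=\hat v_i(\bm v_{-i})\,q(\bm v),
\]
where $\hat v_i(\bm v_{-i})=\inf\{v\in T:q(v,\bm v_{-i})=1\}$ is the \emph{pivotal value} of agent $i$. We use the conventions $\inf\emptyset=\infty$ and $\infty\cdot0=0$.
\end{definition}

\begin{assumption}\label{as:main}
$\P(V_1>0)=1$, $\mu<\infty$, $h$ is non-decreasing on $T$, and $0<\sigma^2<\infty$.
\end{assumption}

\begin{example}[The setting of Xi and Xie]\label{eg:xx}
Let $F$ have support $[0,\bar v]$ and a density $f$ that is bounded away from zero there. Assumption \ref{as:main} holds for every increasing continuous $h$ on $T=[0,\bar v]$, which is the case of their Theorem 2.\footnote{``Increasing'' may be read as strictly increasing, or as non-decreasing and non-constant. To impose the incentive constraints at valuations above $\bar v$ as well, take $T=[0,\infty)$ with $h$ non-decreasing there.} It also holds when $h$ is the virtual valuation $\psi(v)=v-(1-F(v))/f(v)$ and $\psi$ is non-decreasing, which is the case of their Theorem 1. Indeed, $\psi$ is bounded, has mean zero, and is positive near $\bar v$.
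\end{example}

\subsection{Preliminary analysis of the revenue}

An agent may be pivotal and still pay almost nothing, because her pivotal value may be close to zero. We therefore split $F$ in such a way that the coin matters only above a positive level $a$.

\begin{lemma}[Low and high draws]\label{lm:split}
Under Assumption \ref{as:main}, there are constants $a>0$ and $\delta\in(0,\sigma]$ and a random pair $(L,H)$ in $T^2$ such that:
\begin{enumerate}[label=(\alph*)]
\item choosing $L$ or $H$ by an independent fair coin gives a draw from $F$;
\item either $L=H$ or $a\le L<H$;
\item $h(L)$ and $h(H)$ have means $\mu_h-\delta$ and $\mu_h+\delta$, and variances at most $2\sigma^2$.
\end{enumerate}
\end{lemma}

Let $\pi_k$ be the probability of provision when $k$ agents hold their high draws and the others hold their low draws. In that situation each high agent is pivotal with probability $\pi_k-\pi_{k-1}$, and by (b) she then pays at least $a$. By (c), $\pi_k$ rises by at least $1/2$ as $k$ crosses a window of length $O(|\alpha_n|+\sqrt n)$ around $n/2$. We do not need to know where in the window the rise occurs. Adding up gives the following bound.

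\begin{proposition}[Revenue]\label{pr:revenue}
Let Assumption \ref{as:main} hold, take $a$ and $\delta$ from Lemma \ref{lm:split}, and set
\[
m=2+\frac{|\alpha_n|+3\sigma\sqrt n}{\delta}.
\]
If $m\le n/2$, then the AMT mechanism satisfies
\[
R_n\ \ge\ \frac{a}{16}\,\sqrt n\,\exp\Big(-\frac{5m^2}{n}\Big).
\]
\end{proposition}

The exponential factor is $n^{-o(1)}$ precisely when $\alpha_n=o(\sqrt{n\log n})$. This accounts for the upper limit on the adjustment in the theorem.

\subsection{The main theorem}

\begin{theorem}[\citealp{xi2021}, Theorem 2, under weaker hypotheses]\label{thm:main}
Under Assumption \ref{as:main}, every AMT mechanism is dominant-strategy incentive compatible and ex-post individually rational. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $c_n=O(n^{1/2-\varepsilon})$ for some $\varepsilon>0$ and $\alpha_n=o(\sqrt{n\log n})$, then the mechanism is eventually ex-ante budget balanced.
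\item If $c_n=o(n)$ and $\alpha_n/\sqrt n\to-\infty$, then the mechanism is asymptotically efficient.
\item If $c_n$ satisfies the condition in (i) and $\alpha_n$ satisfies the conditions in (i) and (ii), then the mechanism has both properties.
\end{enumerate}
\end{theorem}

\begin{remark}
Xi and Xie write the condition in (ii) as $|\alpha_n|/\sqrt n\to\infty$, under their standing convention that $\alpha_n$ is negative. The proof below also shows that the expected surplus in (i) is at least $n^{1/2-o(1)}$.
\end{remark}

\subsection{The condition on cost}

Theorem 3 of \citet{xi2021} shows that, in their setting, budget balance drives the provision probability to zero when $c_n/\sqrt n\to\infty$. On the positive side, Proposition \ref{pr:revenue} allows any cost of smaller order than $\sqrt n$, once the adjustment is matched to the cost.\footnote{In the setting of Example \ref{eg:xx}, this can also be deduced from the estimates in their appendix.}

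\begin{corollary}\label{co:cost}
Let Assumption \ref{as:main} hold and let $c_n=o(\sqrt n)$. Put $r_n=\sqrt n/\max\{c_n,1\}$ and, for large $n$, $\alpha_n=-\sqrt n\,(\log r_n)^{1/4}$. Then the AMT mechanism is eventually ex-ante budget balanced and asymptotically efficient.
\end{corollary}

\section{Concluding Remarks}\label{sec:conclusion}

To balance the budget of an AMT mechanism, it is enough to know that the decision must change somewhere in a short range of head counts, none of which is very unlikely. This replaces the normal approximation of the revenue by a telescoping sum. The constants in Proposition \ref{pr:revenue} are far from optimal, but they play no role in the theorem.

\appendix

\section{Technical Proofs}\label{sec:proofs}

Appendix \ref{sec:prelim} proves an estimate for binomial coefficients, and Appendix \ref{sec:mainproofs} proves the results of Section \ref{sec:main}.

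\subsection{A Preliminary Result}\label{sec:prelim}

Write $p_k=2^{-n}\binom nk$.

\begin{lemma}\label{lm:binom}
Let $2\sqrt n\le m\le n/2$, and let $W$ be the set of integers $k$ with $|2k-n|\le m$. Then $p_k\ge e^{-4m^2/n}/(2m)$ for every $k\in W$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, $\sum_{k\in W}p_k\ge1-n/m^2\ge3/4$. Since $|W|\le m+1\le3m/2$, some $k\in W$ has $p_k\ge1/(2m)$. If $k$ and $k+1$ are both in $W$, then $p_{k+1}/p_k=(n-k)/(k+1)$ is a ratio of two numbers in $[(n-m)/2,(n+m)/2]$. Adjacent weights in $W$ therefore differ by a factor of at most
\[
\frac{n+m}{n-m}\le1+\frac{4m}{n}\le e^{4m/n}.
\]
Any two points of $W$ are at most $m$ steps apart, and the claim follows.
\end{proof}

\subsection{Proofs of the Results in Section \ref{sec:main}}\label{sec:mainproofs}

\begin{proof}[Proof of Lemma \ref{lm:split}]
Let $V,V'$ be independent draws from $F$, let $A=\{V\ge a,\ V'\ge a\}$, and define
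\[
(L,H)=\begin{cases}\big(\min\{V,V'\},\ \max\{V,V'\}\big)&\text{on }A,\\ (V,V)&\text{otherwise.}\end{cases}
\]
Then (b) holds. Since $A$ is symmetric in $V$ and $V'$, every $F$-integrable $g$ satisfies
\begin{equation}\label{eq:mix}
\E[g(L)]+\E[g(H)]=\E\big[(g(V)+g(V'))\mathbf 1_A\big]+2\E\big[g(V)\mathbf 1_{A^c}\big]=2\E[g(V)],
\end{equation}
which is (a). Put
\[
\delta=\tfrac12\E[h(H)-h(L)]=\tfrac12\E\big[|h(V)-h(V')|\mathbf 1_A\big].
\]
As $a\downarrow0$ we have $\P(A)\to1$, so $\delta\to\frac12\E|h(V)-h(V')|>0$. Fix $a>0$ with $\delta>0$. Taking $g=h$ in \eqref{eq:mix} gives the means in (c). Taking $g=(h-\mu_h)^2$ gives $\operatorname{Var}h(L)+\operatorname{Var}h(H)+2\delta^2=2\sigma^2$, which yields the variance bounds and $\delta\le\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:revenue}]
Let $(L_i,H_i)$, $1\le i\le n$, be independent copies of $(L,H)$. For $I\subseteq\{1,\dots,n\}$, let $\bm V^I$ be the profile with entries $H_i$ for $i\in I$ and $L_i$ for $i\notin I$. By symmetry, $\E[q(\bm V^I)]$ depends only on $k=|I|$; call it $\pi_k$. Since $q$ is non-decreasing and $L_i\le H_i$, the sequence $\pi_k$ is non-decreasing.

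\medskip\noindent\emph{Step 1: pivotal agents pay.} For $i\in I$,
\[
t_i(\bm V^I)\ \ge\ a\,\big[q(\bm V^I)-q(\bm V^{I\setminus\{i\}})\big].
\]
Indeed, payments are non-negative and the bracket is $0$ or $1$. If it is $1$, then the good is provided when $i$ reports $H_i$ but not when she reports $L_i$. Hence $L_i\ne H_i$, and she pays $\hat v_i\ge L_i\ge a$ by Lemma \ref{lm:split}(b). By Lemma \ref{lm:split}(a), $\bm V^I$ has the distribution of $\bm V$ when $I$ is an independent, uniformly random subset. Therefore
\begin{equation}\label{eq:count}
R_n=2^{-n}\sum_I\sum_{i=1}^n\E[t_i(\bm V^I)]\ \ge\ a\sum_{k=1}^n k\,p_k\,(\pi_k-\pi_{k-1}).
\end{equation}

\noindent\emph{Step 2: the decision changes inside the window.} Since $\delta\le\sigma$, we have $3\sqrt n\le m\le n/2$. Let $k_-$ and $k_+$ be the smallest and largest elements of the set $W$ in Lemma \ref{lm:binom}, so that $2k_+-n=n-2k_-\ge m-2$. For $|I|=k$, the sum $\sum h(V_i^I)-n\mu_h$ has mean $(2k-n)\delta$ and variance at most $2n\sigma^2$. By the choice of $m$, this mean is at least $\alpha_n+3\sigma\sqrt n$ for $k=k_+$, and at most $\alpha_n-3\sigma\sqrt n$ for $k=k_-$. Chebyshev's inequality gives $\pi_{k_+}\ge7/9$ and $\pi_{k_-}\le2/9$, so $\pi_{k_+}-\pi_{k_-}\ge1/2$.

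\medskip\noindent\emph{Step 3: telescoping.} All terms in \eqref{eq:count} are non-negative. Keep those with $k_-<k\le k_+$. For these, $k\ge n/4$ and Lemma \ref{lm:binom} applies, so
\[
R_n\ \ge\ a\cdot\frac n4\cdot\frac{e^{-4m^2/n}}{2m}\cdot(\pi_{k_+}-\pi_{k_-})\ \ge\ \frac{a\sqrt n}{16}\cdot\frac{\sqrt n}{m}\,e^{-4m^2/n}.
\]
Finally, $\sqrt n/m\ge e^{-m^2/n}$, because $x\le e^{x^2}$ for all $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix the reports of the agents other than $i$. Any report gives agent $i$ utility $v_i-\hat v_i$ or $0$. Since $q$ is non-decreasing, the truthful report gives $(v_i-\hat v_i)^+$. This proves incentive compatibility and individual rationality.

\medskip\noindent(i) Here $m^2=O(n+\alpha_n^2)=o(n\log n)$. So $m\le n/2$ for large $n$, and Proposition \ref{pr:revenue} gives $R_n\ge n^{1/2-o(1)}$. Hence
\[
\E[b^n]\ \ge\ R_n-c_n\ \ge\ n^{1/2-o(1)}-O(n^{1/2-\varepsilon}),
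\]
which is positive for large $n$.

\medskip\noindent(ii) Let $\eta_n=\P\big(q(0,\bm V_{-1})=0\big)$ and $d=\mu_h-h(0)$. For large $n$ we have $\alpha_n+d<0$, and Chebyshev's inequality gives
\begin{equation}\label{eq:eta}
\eta_n=\P\Big(\sum_{i\ge2}\big(h(V_i)-\mu_h\big)<\alpha_n+d\Big)\le\frac{n\sigma^2}{(\alpha_n+d)^2}\to0.
\end{equation}
The utility of agent $i$ always lies in $[0,V_i]$. It equals $V_i$ on the event $\{q(0,\bm V_{-i})=1\}$, where $\hat v_i=0$. This event is independent of $V_i$ and has probability $1-\eta_n$. Together with $\sum V_i-c_n\le w^*\le\sum V_i$, this gives
\begin{equation}\label{eq:welfare}
n\mu(1-\eta_n)\le\E[w^n]\le n\mu,\qquad n\mu-c_n\le\E[w^*]\le n\mu.
\end{equation}
Since $\mu>0$, $\eta_n\to0$ and $c_n=o(n)$, we conclude that $\E[w^n]/\E[w^*]\to1$.

\medskip\noindent(iii) Combine (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:cost}]
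Since $r_n\to\infty$, Theorem \ref{thm:main}(ii) gives efficiency. Also $m^2/n=O(\sqrt{\log r_n})$ and $r_n\le\sqrt n$, so $m\le n/2$ for large $n$. Proposition \ref{pr:revenue} then gives $R_n\ge\sqrt n\,r_n^{-o(1)}$, which eventually exceeds $\sqrt n/r_n\ge c_n$.
\end{proof}

\section{Discussion of the Rates in \texorpdfstring{\citet{xi2021}}{Xi and Xie (2021)}}\label{sec:rates}

The proof of the theorem is complete. The original proof yields, beyond the statement of the theorem, a Gaussian leading term for the budget and a Gaussian bound on the regret ratio. For readers who want these as well, we show that the classical one-dimensional Berry--Esseen theorem is enough.

That theorem \citep[Section XVI.5]{feller1971} states that, for independent and identically distributed $X_i$ with mean zero and variance $s^2>0$,
\[
\sup_x\Big|\P\Big(\sum_{i=1}^n X_i<xs\sqrt n\Big)-\Phi(x)\Big|\le\frac{3\,\E|X_1|^3}{s^3\sqrt n}.
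\]
Here $\Phi$ is the standard normal distribution function, and we write $\phi$ for its density. We work in the setting of Example \ref{eg:xx} with $T=[0,\bar v]$, so $h$ and $\psi$ are bounded. All error terms are uniform in $\alpha_n$. Since $x\phi(x)$ is bounded, $\Phi(\lambda x)-\Phi(x)=O(|\lambda-1|)$ uniformly in $x$ as $\lambda\to1$.

\paragraph{Regret.} When $c_n<n\mu$, the regret ratio is at most $\eta_n$ by \eqref{eq:welfare}. Applying the Berry--Esseen theorem to the probability in \eqref{eq:eta} gives $\eta_n=\Phi\big(\alpha_n/(\sigma\sqrt n)\big)+O(n^{-1/2})$.

\paragraph{Budget.} Let $\gamma=\E[\psi(V_1)h(V_1)]$ and $z=-\alpha_n/(\sigma\sqrt n)$. We claim that
\begin{equation}\label{eq:exact}
R_n=\sqrt n\,\frac\gamma\sigma\,\phi(z)+O(n^{1/4}).
\end{equation}
The identity $x(1-F(x))=\int_x^{\bar v}\psi f$ at $x=0$ gives $\E[\psi(V_1)]=0$. At $x=\hat v_i$ it gives the formula of \citet{myerson1981}, $R_n=\E\big[q(\bm V)\sum\psi(V_i)\big]$. In the spirit of the formula of \citet{russo1981}, we read this expectation as the derivative of a provision probability.

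Put $\theta=n^{-3/4}$. For large $n$, let $\P_\theta$ be the law under which the valuations are independent with density $(1+\theta\psi)f$. Its likelihood ratio is $\Lambda=\prod(1+\theta\psi(V_i))$. Products of the $\psi(V_i)$ over distinct sets of agents are orthogonal, so
\[
\E\Big[\Big(\Lambda-1-\theta\sum\psi(V_i)\Big)^2\Big]=\sum_{j\ge2}\binom nj\big(\theta^2\,\E[\psi(V_1)^2]\big)^j=O(n^2\theta^4)=O(1/n).
\]
By the Cauchy--Schwarz inequality,
\[
\theta R_n=\P_\theta(q=1)-\P(q=1)+O(n^{-1/2}).
\]
Under $\P_\theta$, each $h(V_i)$ has mean $\mu_h+\theta\gamma$ and variance $\sigma^2+O(\theta)$. Let $u=\sqrt n\,\theta\gamma/\sigma=O(n^{-1/4})$. The Berry--Esseen theorem and Taylor's formula give
\[
\theta R_n=\Phi(z+u)-\Phi(z)+O(n^{-1/2})=u\,\phi(z)+O(n^{-1/2}).
\]
Dividing by $\theta$ proves \eqref{eq:exact}.

Comparing \eqref{eq:exact} with Proposition \ref{pr:revenue} at $\alpha_n=0$ shows that $\gamma>0$. Under the conditions of Theorem \ref{thm:main}(i), the first term of \eqref{eq:exact} is therefore $n^{1/2-o(1)}$ and dominates both $n^{1/4}$ and $c_n$. Thus $\E[b^n]\sim\sqrt n\,(\gamma/\sigma)\,\phi(z)$, which is the rate found by Xi and Xie.

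\end{document}
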